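\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Uniform distribution along primes in very short intervals]{Uniform distribution of subpolynomial functions along primes in almost all intervals of polylogarithmic length}
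\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a subpolynomial function from a Hardy field, and let $H\le X$ satisfy $H/\log^2X\to\infty$. We prove unconditionally that $f(p)$ is uniformly distributed $\bmod\,1$ over the primes in almost all intervals of length $H$ near $X$ if and only if the same is true of $f(n)$ over the integers. Earlier results required $H$ to be a power of $X$, even for $f(x)=\alpha x$. As applications we obtain equidistribution, ergodic and recurrence theorems for almost all blocks of slightly more than $\log N$ consecutive primes among the first $N$, and equidistribution along prime tuples for almost all patterns of polylogarithmic diameter.
\end{abstract}

\maketitle

\section{Introduction}

Bergelson, Kolesnik and Son \cite{BKS} showed that, for a wide class of smooth functions, uniform distribution along the primes is equivalent to uniform distribution along the integers. Their theorem contains the classical results of Vinogradov and Rhin. To state it, recall that a \emph{Hardy field} is a field of germs at $+\infty$ of real functions which is closed under differentiation. Let $\mathbf U$ be the union of all Hardy fields, and call $f\in\mathbf U$ \emph{subpolynomial} if $f(x)=O(x^C)$ for some $C$. We write $\cP=\{p_1<p_2<\cdots\}$ for the set of primes.

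\begin{Theorem}[\cite{Bos} and Theorem 3.1 in \cite{BKS}]\label{old}
Let $f\in\mathbf U$ be subpolynomial. Each of the sequences $(f(n))_{n\in\N}$ and $(f(p))_{p\in\cP}$ is u.d.\ $\bmod\,1$ exactly when $|f(x)-P(x)|/\log x\to\infty$ for all $P\in\Q[x]$.
\end{Theorem}

Weighted versions were obtained in \cite{BKS2} and, for the integers, in \cite{Re}. Theorem \ref{old} concerns all the primes up to $X$ taken together. We ask how many consecutive primes are needed before uniform distribution sets in. Some blocks of primes are exceptional, as the following answer to a question of Erd\H{o}s shows (see also \cite{CLLW}).

\begin{Theorem}[Theorem 4.1 in \cite{APSSV}]
There is no real $\alpha$ for which $(\alpha p_n)_{n\in\N}$ is well distributed $\bmod\,1$.
\end{Theorem}

One therefore considers almost all intervals. The strongest result known to us that applies to general phases is due to Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen. In it $\Lambda$ is the von Mangoldt function, $e(x)=\exp(2\pi ix)$, and $\Lambda^\sharp$ is the normalized indicator of the integers with no prime factor below $\exp((\log X)^{1/10})$.

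\begin{Theorem}[cf.\ Theorem 1.1(ii) in \cite{MRSTT}]\label{mrstt}
Fix $d,A,\eps>0$ and let $X^{1/3+\eps}\le H\le X^{1-\eps}$. For all $x\in[X,2X]$ outside a set of measure $O(X\log^{-A}X)$, and all real polynomials $P$ of degree at most $d$,
$$\Big|\sum_{x<n\le x+H}(\Lambda(n)-\Lambda^\sharp(n))e(P(n))\Big|\le H\log^{-A}X.$$
\end{Theorem}

For a single linear phase, the minor arc estimates of \cite{MRT2} reach $H=X^{8/33+\eps}$. With no phase, Guth and Maynard \cite{GM} proved the prime number theorem in almost all intervals of length $X^{2/15+\eps}$, while Selberg \cite{Se} showed that $H/\log^2X\to\infty$ suffices under the Riemann hypothesis. For the M\"obius function arbitrarily short intervals can be treated \cite{MR,MRT1}, but those arguments rely on small prime factors and do not apply to the primes.

Our main result is that Theorem \ref{old} localizes, unconditionally, to the whole of Selberg's range.

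\begin{Definition}\label{def}
Let $H=H(X)\le X$. We say that $(f(p))_{p\in\cP}$ is \emph{u.d.\ $\bmod\,1$ in almost all intervals of length $H$} if, for every integer $q\neq0$ and every fixed $0<\lambda\le1$,
$$\frac1X\int_X^{2X}\Big|\sum_{x<p\le x+\lambda H}e(qf(p))\Big|\,dx=o\Big(\frac H{\log X}\Big)\qquad(X\to\infty).$$
For $(f(n))_{n\in\N}$ we sum over all integers and require the bound $o(H)$.
\end{Definition}

The parameter $\lambda$ excludes the accident in which $f$ increases by exactly $1$ across each interval.

\begin{Theorem}[Theorem \ref{main} in Section 3]\label{main-intro}
Let $f\in\mathbf U$ be subpolynomial, and let $H=H(X)\le X$ satisfy $H/\log^2X\to\infty$. The following are equivalent:
\begin{enumerate}
\item $(f(n))_{n\in\N}$ is u.d.\ $\bmod\,1$ in almost all intervals of length $H$.
\item $(f(p))_{p\in\cP}$ is u.d.\ $\bmod\,1$ in almost all intervals of length $H$.
\item $H\,|f'(X)-P'(X)|\to\infty$ for every $P\in\Q[x]$.
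\end{enumerate}
\end{Theorem}

For $H=X$, condition (3) is the condition of Theorem \ref{old}. It holds for every $H$ in our range if
\begin{equation}\label{star}
\liminf_{x\to\infty}|f'(x)-P'(x)|>0\quad\text{for every }P\in\Q[x].
\end{equation}
Examples are $\alpha x$ with $\alpha$ irrational, any polynomial with an irrational non-constant coefficient, $x^c$ with non-integer $c>1$, and $x\log x$. No Diophantine condition is involved.

Theorem \ref{main-intro} does not say that almost all of these intervals contain primes. It describes the primes wherever they lie, and so it has a natural form in terms of consecutive primes. This is the first of the three applications that we state here.

\begin{Theorem}[Theorem \ref{blocks} in Section 4]
Let $f\in\mathbf U$ be subpolynomial and satisfy \eqref{star}. Let $K=K(N)\le N$ and $K/\log N\to\infty$. Then for all but $o(N)$ integers $n\le N$ the points $f(p_{n+1}),\dots,f(p_{n+K})$ have discrepancy $o(1)$ modulo $1$.
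\end{Theorem}

\begin{Theorem}[cf.\ Theorem \ref{ergodic} and Corollary \ref{rec} in Section 4]
Let $c_1,\dots,c_k>1$ be distinct non-integers, let $E\subset\Z^k$ have upper Banach density $d^*(E)>0$, let $\eps>0$, and let $K$ be as above. For all but $o(N)$ integers $n\le N$, at least $(d^*(E)-\eps)K$ of the primes $p\in\{p_{n+1},\dots,p_{n+K}\}$ satisfy $([p^{c_1}],\dots,[p^{c_k}])\in E-E$.
\end{Theorem}

\begin{Theorem}[Theorem \ref{tuples} in Section 4]
Let $k\ge1$, let $f$ and $H\le\sqrt X$ be as in Theorem \ref{main-intro}, and assume (3). Then
$$\frac1{H^k}\sum_{1\le h_1,\dots,h_k\le H}\ \Big|\sum_{\substack{X<p\le2X\\ p+h_1,\dots,p+h_k\in\cP}}e(f(p))\Big|=o\Big(\frac X{\log^{k+1}X}\Big).$$
\end{Theorem}

For $f=0$ the left side is $\asymp X/\log^{k+1}X$. Thus the cancellation in Vinogradov's theorem persists along the prime pairs $(p,p+h)$ for almost all $h\le(\log X)^{2+\eps}$.

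The obstacle in short intervals is the bilinear sum $\sum_{x<mn\le x+H}\alpha_m\beta_ne(f(mn))$. The usual treatment needs one of the variables to be shorter than $H$. We need no such condition. The mean square of this sum runs over the solutions of $|mn'-m'n|<H$. We attach the coefficients to the vectors $(m,n)$ and $(m',n')$, each of which takes one variable from each of the two products, so that the constraint becomes a bound on their determinant. Vectors with small mutual determinants form clusters, and an element of $SL_2(\Z)$ carries a typical cluster into a square of side about $\sqrt H$. On a cluster the phase defines a matrix, whose norm we bound by counting cycles of length four. A cluster contains about $H/\log^2X$ vectors whose coordinates have no small prime factors, and this is the source of our hypothesis on $H$.

The view of such an expanded square as an operator on primitive vectors with small determinants comes from \cite[Section 3]{OAI}, where it is combined with divisibility by small primes and long trace moments to study shifted primes. We use no result of that paper. The replacement of sieve weights by a periodic model follows Green and Tao \cite{GT1}, the averaging of singular series goes back to Gallagher \cite{Ga}, and the passage from bilinear sums to primes is a simple form of the sieve in \cite{DFI}.

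Unlike Theorem \ref{mrstt}, our results give no rate, and the phase may not be chosen afresh on each interval. Condition (2) fails for every $f$ when $H=O(\log X)$, because for small $\lambda$ most primes are then alone in their interval. We do not know what happens between $\log X$ and $\log^2X$.

Section 2 contains the facts about Hardy fields, sieves and exponential sums that we need. The main theorem is proved in Section 3 and the applications in Section 4.

\subsection*{Notation}
\begin{enumerate}
\item $X$ tends to infinity, possibly along a sequence, and $L=\log X$. The symbol $o(1)$ refers to this limit, and all estimates are for $X$ large in terms of the fixed parameters. The symbols $O$, $\ll$, $\asymp$ have their usual meaning.
\item $p$ and $\ell$ denote primes, $\varphi$ is Euler's function, and $\E$ denotes an average.
\item For real $x$, $[x]$ is the integer part, $\{x\}$ the fractional part, $\|x\|$ the distance to $\Z$, and $\psi(x)=\max(0,1-|x|)$.
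\item An integer is \emph{$z$-rough} if no prime $\ell<z$ divides it. We put $V(z)=\prod_{\ell<z}(1-1/\ell)\asymp1/\log z$, and $\nu_z$ is $V(z)^{-1}$ times the indicator of the $z$-rough integers.
\item For an integer $h\ne0$, $\fs(h)=|h|/\varphi(|h|)$ and $\ft_w(h)=\sum_{\ell\mid h,\,\ell\ge w}1/\ell$.
\end{enumerate}

\section{Preliminaries}

\subsection{Derivatives of functions from Hardy fields}\mbox{}

Every Hardy field extends to one containing $\R(x)$ and $\log x$, and its elements are eventually monotone; see \cite{Bos}. A function $f_1\in\mathbf U$ has \emph{type $x^{l+}$}, for an integer $l\ge0$, if $x^l/f_1(x)\to0$ and $f_1(x)/x^{l+1}\to0$. By subtracting monomials, any subpolynomial $f\in\mathbf U$ can be written as a real polynomial plus a function $f_1\in\mathbf U$ which either has type $x^{l+}$ or tends to $0$. If $g\in\mathbf U$ tends to $0$, then $g^{(j)}(x)=o(x^{-j})$ for all $j$.

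\begin{Proposition}[cf.\ Section 2.1 in \cite{BKS}]\label{hardy}
Let $f_1$ have type $x^{l+}$. There is $b\in[l,l+1]$, the \emph{exponent} of $f_1$, such that for every $j\ge0$
$$|f_1^{(j)}(X)|=X^{b-j+o(1)},\qquad \frac{Xf_1^{(j+1)}(X)}{f_1^{(j)}(X)}\to b-j,\qquad \frac{f_1^{(j)}(tX)}{f_1^{(j)}(X)}\to t^{b-j},$$
the last limit being locally uniform in $t>0$. If $l\ge1$, then $X|f_1''(X)|\gg L^{-2}$.
\end{Proposition}

\begin{proof}
Each $g=f_1^{(j)}$ is eventually non-zero and tends to $0$ or $\pm\infty$. Thus $\log|g|$ is unbounded, which forces $|xg'/g|\ge\log^{-2}x$ for large $x$. This gives the last assertion. By L'Hospital's rule, $\log|g|/\log x$ and $xg'/g$ have the same limit $b_j$. If $b_j$ is finite, the lower bound gives $b_{j+1}=b_j-1$. Since $b_0\in[l,l+1]$, the first two formulas follow. The third follows on integrating $g'/g$.
\end{proof}

\subsection{Sieve lemmas}\mbox{}

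\begin{Lemma}[Fundamental lemma; cf.\ Lemma 6.3 in \cite{IK}]\label{FL}
Let $z\ge2$, $s\ge6$, and let $B\subset\Z^d$ be a box with sides at least $z^s$. For each $\ell<z$ let $\Omega_\ell\subset(\Z/\ell\Z)^d$ have density $\rho_\ell\le C/\ell$. The proportion of points of $B$ avoiding every $\Omega_\ell$ is
$$\big(1+O_{C,d}(e^{-s/3}+1/z)\big)\prod_{\ell<z}(1-\rho_\ell).$$
\end{Lemma}

Here one uses sieve weights of level $z^{s/3}$. A union of classes modulo $q\le z^{s/3}$ has the expected proportion up to $O(q/z^s)$, so the total remainder is $O(z^{-s/3})$. The product is either $0$ or $\gg(\log z)^{-C}$.

We use two sieving levels: $z=X^\eta$ with $\eta$ small and fixed, and a large fixed number $w$. Put
$$W=\prod_{\ell<w}\ell,\qquad \cE=e^{-1/\eta}+1/w.$$
The letter $\kappa$ denotes a positive constant which may change from line to line. Neither $\kappa$ nor an implied constant depends on $\eta$ or $w$, unless this is indicated. We shall use repeatedly that
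\begin{equation}\label{limits}
\lim_{\eta\to0}\lim_{w\to\infty}\eta^{-C}\cE^\kappa=0\quad\text{for every }C.
\end{equation}

Let $\Delta\neq0$ be an integer. Affine forms $\phi_1,\dots,\phi_j:\Z^d\to\Z$ are \emph{$\Delta$-independent} if each is non-constant modulo every $\ell<z$, and if for $\ell<z$, $\ell\nmid\Delta$, any two of them vanish together on a proportion at most $\ell^{-2}$ of $(\Z/\ell\Z)^d$. The size of their coefficients is not restricted.

\begin{Proposition}\label{model}
Fix $\delta>0$ and integers $j,d,D$. Let $0<\eta\le\delta/40$ and $w\ge2j$. Let $\phi_1,\dots,\phi_j$ be $\Delta$-independent, and let $B\subset\Z^d$ be a box with sides at least $X^{\delta/2}$. Then
\begin{equation}\label{upper}
\E_B\prod_i\nu_z(\phi_i)\ll\fs(\Delta)^j,\qquad \E_B\prod_i\nu_w(\phi_i)\ll\fs(\Delta)^j,
\end{equation}
and for every real polynomial $\Phi$ of degree at most $D$,
\begin{equation}\label{replace}
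\E_B\Big(\prod_i\nu_z(\phi_i)-\prod_i\nu_w(\phi_i)\Big)e(\Phi)\ll\fs(\Delta)^{2j}\big(\cE^\kappa+\ft_w(\Delta)\big).
\end{equation}
The implied constants and $\kappa$ depend only on $\delta,j,d,D$.
\end{Proposition}

\begin{proof}
Let $\Omega_\ell$ be the set on which some $\phi_i$ vanishes modulo $\ell$, let $\rho_\ell\le j/\ell$ be its density, and put $\beta_\ell=(1-\rho_\ell)(1-1/\ell)^{-j}$. Then $\beta_\ell\le(1-1/\ell)^{-j}$ and $\beta_\ell=1+O(1/\ell)$, while $\beta_\ell=1+O(\ell^{-2})$ if $\ell\nmid\Delta$. So Lemma \ref{FL} gives \eqref{upper}. Next,
$$\prod_i\nu_z(\phi_i)=\beta\,\sigma\prod_i\nu_w(\phi_i),\qquad \beta=\prod_{w\le\ell<z}\beta_\ell,\qquad \sigma(x)=\prod_{w\le\ell<z}\frac{1_{x\notin\Omega_\ell}}{1-\rho_\ell},$$
where $\beta\ll\fs(\Delta)^j$ and $\beta-1\ll\fs(\Delta)^j(1/w+\ft_w(\Delta))$. Split $B$ into classes modulo $W$. On each class $\prod_i\nu_w(\phi_i)$ is constant, and an affine change of variables, which preserves $\rho_\ell$ for $\ell\ge w$, turns the class into a box $B'$ with sides at least $z^s$, where $s=\delta/(3\eta)$. It remains to show that $\E_{B'}(\sigma-1)e(\Phi)\ll\cE^\kappa$.

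Replace $x\in B'$ by $x+t_0+\dots+t_D$, and average each $t_i$ over $\{1,\dots,\lceil z^{s/2}\rceil\}^d$. Since $\sigma\ll L^j$, this changes the mean by $o(1)$. For fixed $x$, the factor $e(\Phi)$ is now a product of $D+1$ unimodular functions, the $i$-th of which is independent of $t_i$. After $D+1$ applications of the Cauchy--Schwarz inequality, the $2^{D+1}$-th power of the modulus of the mean is at most
\begin{equation}\label{cube}
\E_x\,\E_{t^{(0)},t^{(1)}}\prod_{\omega\in\{0,1\}^{D+1}}(\sigma-1)\big(x+t_0^{(\omega_0)}+\dots+t_D^{(\omega_D)}\big).
\end{equation}
Modulo any prime, the arguments here are uniform and pairwise independent. So a product of $r$ of the factors $\sigma$ removes a set of density $r\rho_\ell+O(\ell^{-2})$ at each $\ell\in[w,z)$. By Lemma \ref{FL} its mean is $1+O(e^{-s/6}+1/w)$. When \eqref{cube} is expanded, the main terms cancel.
\end{proof}

\begin{Remark}\label{avg}
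(i) The bound \eqref{replace} remains true if $B$ can be cut into boxes with sides at least $X^{\delta/2}$ on each of which $\Phi$ is within $o(1)$ of a polynomial of degree at most $D$.

(ii) We have $\E_{h\le H}\fs(h)^C\ll_C1$, $\E_{h\le H}\ft_w(h)\ll1/w$ and $\ft_w\le\fs$. Also $\fs(hh')\le\fs(h)\fs(h')$ and $\ft_w(hh')\le\ft_w(h)+\ft_w(h')$. Suppose that, on some event, $\Delta$ is a product of boundedly many non-zero random integers of size $O(H)$, each taking any given value with probability $O(1/H)$. H\"older's inequality then gives, for the expectations over this event and any fixed $C$,
\begin{equation}\label{avgeq}
\E\,\fs(\Delta)^C\ll1,\qquad \E\,\fs(\Delta)^C\big(\cE^\kappa+\ft_w(\Delta)\big)\ll\cE^\kappa.
\end{equation}
\end{Remark}

\subsection{Exponential sums}\mbox{}

\begin{Lemma}[Weyl]\label{weyl}\mbox{}
\begin{enumerate}[(i)]
\item For $D\ge1$ and $\eps>0$ there is $C$ with the following property. If $\Phi(x)=\vartheta x^D+\cdots$ is a real polynomial of degree at most $D$, and the mean of $e(\Phi)$ over $J$ consecutive integers has modulus at least $\eps$, then $\|q\vartheta\|\le C/J^D$ for some $1\le q\le C$.
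\item If a fixed real polynomial $\Phi$ in several variables has an irrational non-constant coefficient, then $\E_Be(\Phi)\to0$ as the shortest side of the box $B$ tends to infinity.
\end{enumerate}
\end{Lemma}

For (i) see \cite[Lemma 4.4]{GT2}. Part (ii) is Weyl's theorem, proved by the usual differencing. We also use the Kusmin--Landau bound \cite[Theorem 2.1]{GK}: the sum of $e(\Phi)$ over an interval on which $\Phi'$ is monotone and $\|\Phi'\|\ge\lambda$ is $O(1/\lambda)$.

\begin{Lemma}\label{deriv}
Fix $j\ge1$, a compact interval $I$, and a continuous function $G$ without zeros on $I$. Suppose that $\Phi^{(j)}(tY)=\lambda(G(t)+o(1))$ uniformly for $t\in I$, where $\lambda\to0$ and $|\lambda|Y^j\to\infty$. Then the sum of $e(\Phi)$ over the integers of any subinterval of $YI$, in any residue class to a fixed modulus, is $o(Y)$.
\end{Lemma}

\begin{proof}
After a linear substitution the modulus is $1$. Cut the interval into pieces of length $J\sim A|\lambda|^{-1/j}=o(Y)$, with $A$ fixed. On each piece, $\Phi$ is within $o(1)$ of a polynomial of degree $j$ whose leading coefficient satisfies $|\vartheta|\asymp|\lambda|$. For bounded $q\ge1$ we have $J^j\|q\vartheta\|\gg A^j$. Apply Lemma \ref{weyl}(i) with $A$ large.
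\end{proof}

\begin{Lemma}[Vinogradov]\label{vin}
Let $T\to\infty$ and let $\xi=\xi(T)$ satisfy $T^2\|q\xi\|\to\infty$ for every $q\in\N$. Then $\sum_{|x|,|x'|\le T}y_xy'_{x'}e(\xi xx')=o(T^2)$, uniformly for $|y_x|,|y'_{x'}|\le1$.
\end{Lemma}

\begin{proof}
Fix $\eps>0$. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le\eps T^2$ and $|q\xi-a|\le1/(\eps T^2)$, and the hypothesis forces $q\to\infty$. Cut the range of $x'$ into $O(T/q+1)$ intervals of length at most $q/2$. On each, the points $\xi x'$ are $1/(2q)$-separated modulo $1$. By the Cauchy--Schwarz and large sieve inequalities, the squared modulus of the sum is $\ll T^2(T/q+1)(T+q)\ll(\eps+o(1))T^4$.
\end{proof}

\section{Uniform distribution in almost all short intervals}

This section is devoted to the following theorem.

\begin{Theorem}\label{main}
Let $f\in\mathbf U$ be subpolynomial, and let $H=H(X)\le X$ satisfy $H/\log^2X\to\infty$. The following are equivalent:
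\begin{enumerate}
\item $(f(n))_{n\in\N}$ is u.d.\ $\bmod\,1$ in almost all intervals of length $H$.
\item $(f(p))_{p\in\cP}$ is u.d.\ $\bmod\,1$ in almost all intervals of length $H$.
\item $H\,|f'(X)-P'(X)|\to\infty$ for every $P\in\Q[x]$.
\end{enumerate}
\end{Theorem}

Nearly all of the work lies in $(3)\Rightarrow(2)$. For a sequence $a$ put
$$\|a\|_H=\frac1{XH}\int_X^{3X-H}\Big|\sum_{x<n\le x+H}a(n)\Big|\,dx,\qquad |a|_1=\frac1X\sum_{X<n\le3X}|a(n)|.$$
Both depend only on the values of $a$ on $(X,3X]$, and $\|a\|_H\le|a|_1$. Averaging over the subintervals of length $H'\le H/2$ of $(x,x+H]$ gives
\begin{equation}\label{mono}
\|a\|_H\le\|a\|_{H'}+2(H'/H)\,|a|_1 .
\end{equation}
If $a$ has finite support, then $\|a\|_H^2\le2\cV_H(a)$, where
\begin{equation}\label{var}
\cV_H(a)=\frac1{XH^2}\int_\R\Big|\sum_{x<n\le x+H}a(n)\Big|^2dx=\frac1{XH}\sum_{n,n'}a(n)\overline{a(n')}\,\psi\Big(\frac{n-n'}H\Big).
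\end{equation}

At the end of the section we reduce the theorem, by means of \eqref{mono}, to four cases. In all of them $H\le X$ and $H/L^2\to\infty$. The numbers $\xi$ and $\tau$ may depend on $X$, while $P\in\R[x]$ and the functions from $\mathbf U$ are fixed.
\begin{enumerate}[(a)]
\item $H\le L^3$ and $f=P+f_1$, where $f_1$ has type $x^{l+}$ and $HX|f_1''(X)|\to\infty$.
\item $H\le L^3$ and $f=P+f_1$, where $P$ has degree $D\ge2$ and irrational leading coefficient $\vartheta$, $f_1\in\mathbf U$, and $f_1'\to0$.
\item $H\le L^3$ and $f(x)=\xi x$, where $H\|q\xi\|\to\infty$ for every $q\in\N$.
\item $\tau L^2\to0$ and $H|\tau|\to\infty$, where either $f(x)=\tau x$ (and we put $b=1$), or $f$ has type $x^{0+}$ and exponent $b>0$, and $\tau=f'(X)$.
\end{enumerate}
In case (a) the exponent of $f_1$ satisfies $b\ge1$, and
\begin{equation}\label{curv}
HX^j|f_1^{(j+1)}(X)|\to\infty\qquad(j\ge1).
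\end{equation}
Indeed, by Proposition \ref{hardy} this quantity is $X^{b-1+o(1)}$, and for $b=1$ it is $\asymp HX|f_1''(X)|$.

Throughout, $\chi$ is a fixed periodic function on $\Z$ with $|\chi|\le1$. We first treat the integers and the rough numbers.

\begin{Theorem}\label{rough}
In each of the cases (a)--(d),
\begin{equation}\label{integers}
\cV_H\big(\chi e(f)1_{(X,3X]}\big)\to0,
\end{equation}
and
$$\lim_{\eta\to0}\limsup_{X\to\infty}L\,\big\|1_{X^\eta\text{\rm-rough}}\,\chi e(f)\big\|_H=0.$$
\end{Theorem}

\begin{proof}
In case (a) let $\eps H\le|h|<H$ and $\Phi(x)=f(x+h)-f(x)$. For large fixed $j$ we have $\Phi^{(j)}(tX)=hf_1^{(j+1)}(X)(t^{b-j-1}+o(1))$. By \eqref{curv} and Lemma \ref{deriv}, the terms of \eqref{var} with $n-n'=h$ have sum $o(X)$. The other $h$ contribute $O(\eps)$ to $\cV_H$, which proves \eqref{integers}. In the other cases, the sum of $\chi e(f)$ over any subinterval of $(X,3X]$ of length at most $H$ is $o(H)$. In case (b) this follows from Lemma \ref{weyl}(i), applied in residue classes on blocks of large fixed length, where $f_1$ is constant up to $o(1)$. In cases (c) and (d) it follows from the Kusmin--Landau bound in residue classes.

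For the second assertion, expand $\chi$ in additive characters, so that $\chi e(f)=e(\tilde f)$ with $\tilde f-f$ linear. Apply \eqref{var} to $\nu_ze(\tilde f)1_{(X,3X]}$. The diagonal is $O(1/(HV(z)))=o(1)$. For $h\ne0$ the forms $n$, $n+h$ are $h$-independent. On intervals of length $\asymp\sqrt X$, the function $\tilde f(n+h)-\tilde f(n)$ is within $o(1)$ of a polynomial whose degree is bounded independently of $\eta$. By Proposition \ref{model} with $\delta=1$ and Remark \ref{avg}, we may replace $\nu_z$ by $\nu_w$ at a cost $O(\cE^\kappa)$. As $\nu_w$ is periodic, \eqref{integers} gives $\|\nu_ze(\tilde f)\|_H\ll\cE^\kappa$. Since $LV(z)\ll1/\eta$, we conclude by \eqref{limits}.
\end{proof}

We turn to bilinear sums. Fix $0<\delta<1/10$; until the end of the proof of Theorem \ref{fast}, constants may depend on $\delta$. Let
$$X^\delta\le N\le X^{1/2-\delta},\qquad M=X/N,\qquad Y=X/N^2\ge X^{2\delta}.$$
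Let $\cS$ be the set of column vectors $v=(m,n)$ in which $n$ is a prime in $[N,2N)$ and $m$ is a $2N$-rough integer in $(M/2,3M]$. These vectors are primitive, and $|\cS|\ll X/L^2$ by \eqref{upper}. Given $|\alpha_m|,|\beta_n|\le1$, define
$$F(t)=\sum_{(m,n)\in\cS,\ mn=t}\alpha_m\beta_n .$$
Put $u(v)=\alpha_m\overline{\beta_n}$ for $v\in\cS$, and $u(v)=0$ otherwise. For $v=(m,n)$ and $v'=(m',n')$ let
$$\det(v,v')=mn'-m'n,\qquad \cK(v,v')=e\big(f(mn')-f(m'n)\big).$$
Writing the two integers in \eqref{var} as $mn'$ and $m'n$, we get $\cV_H(Fe(f))=S/(XH)$, where
\begin{equation}\label{S}
S=\sum_{v,v'\in\cS}u(v)\overline{u(v')}\,\cK(v,v')\,\psi\Big(\frac{\det(v,v')}H\Big).
\end{equation}
The determinant vanishes only if $v=v'$. These terms contribute $O(X/L^2)=o(XH/L^4)$.

\begin{Lemma}\label{count}
Let $h\ne0$, and let $n\ne n'$ be primes in $[N,2N)$. The number of $v,v'\in\cS$ with second coordinates $n,n'$ and $\det(v,v')=h$ is $\ll\fs(h)^2Y/L^2$. For fixed $0<\eps\le1$ and any $H_1\ge1$, the number of $v\ne v'$ in $\cS$ with $|n-n'|\le\eps N$ and $|\det(v,v')|\le H_1$ is $\ll\eps XH_1/L^4$.
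\end{Lemma}

\begin{proof}
The solutions of $mn'-m'n=h$ are $m=m_0+kn$, $m'=m_0'+kn'$, with $k$ in an interval of length $3Y$. These forms in $k$ are $h$-independent, so \eqref{upper} with $\eta=\delta/40$ gives the first bound. Summing over $h$, and over $n\ne n'$ by the Brun--Titchmarsh inequality, gives the second. The pairs with $n=n'$ number only $O(XH_1/N)$.
\end{proof}

\begin{Theorem}\label{slow}
In case (d), $\|Fe(f)\|_H=o(L^{-2})$, uniformly in $N$, $\alpha$, $\beta$.
\end{Theorem}

\begin{proof}
Fix a large integer $\omega$. Since $|F|_1\ll L^{-2}$, by \eqref{mono} it suffices to prove that $S\ll XH/(\omega L^4)$ when $H=\omega/|\tau|$. For this $H$ we have $H/L^2\to\infty$ and $H=o(X)$. We may assume that $\tau>0$.

Give $v=(m,n)$ the coordinates $y=n/N\in[1,2)$ and $\sigma=N^2m/(nH)$, and put $t=\sigma H/X\in[1/4,3]$. Then $\det(v,v')=Hyy'(\sigma-\sigma')$ and $mn'=Xtyy'$. So only pairs with $|\sigma-\sigma'|<1$ occur in \eqref{S}. Let $j=[\sigma]$ and $t_j=jH/X=t+o(1)$. By Proposition \ref{hardy} and the mean value theorem, the factor $\cK\psi$ in \eqref{S} is within $o(1)$ of
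$$k_j(y,\sigma;y',\sigma')=\psi\big(yy'(\sigma-\sigma')\big)\,e\big(\omega t_j^{b-1}(yy')^b(\sigma-\sigma')\big).$$
For fixed $j$, regard $k_j$ as the kernel of an operator on $L^2([1,2]\times\R)$. After a Fourier transform in $\sigma$, it acts at frequency $\zeta$ by a kernel on $[1,2]^2$ which is
$$\ll\big(1+|\zeta-\omega t_j^{b-1}(yy')^b|\big)^{-2}.$$
Since $b>0$, Schur's test bounds the norm by $O(1/\omega)$. The operator $\mathcal T$ with kernel $\sum_j1_{[\sigma]=j}k_j$, the sum being over the values of $j$ that occur, also has norm $O(1/\omega)$, because its $j$-th term involves only $\sigma'\in[j-1,j+2]$.

Divide $[1,2)\times\R$ into grid squares of side $\omega^{-2}$. Let $\tilde u$ be obtained by spreading each mass $u(v)$ uniformly over the square containing $v$. Each $k_j$ has Lipschitz constant $O(\omega)$, and there are $O(XH/L^4)$ pairs with $|\sigma-\sigma'|\le2$ by Lemma \ref{count}. Hence
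$$|S|\le\|\mathcal T\|\,\|\tilde u\|_2^2+O\big(XH/(\omega L^4)\big).$$
Two vectors in the same square have $|n-n'|\le\omega^{-2}N$ and $|\det(v,v')|\le4\omega^{-2}H$. By Lemma \ref{count} again,
$$\|\tilde u\|_2^2\ll\omega^4\big(X/L^2+\omega^{-4}XH/L^4\big)\ll XH/L^4.\qedhere$$
\end{proof}

\begin{Theorem}\label{fast}
In cases (a), (b) and (c), $\|Fe(f)\|_H=o(L^{-2})$, uniformly in $N$, $\alpha$, $\beta$.
\end{Theorem}

\begin{proof}
Let $S^+$ be the part of \eqref{S} with $0<\det(v,v')<H$. Since $\cK$ is Hermitian, it suffices to show that $S^+=o(XH/L^4)$. We write $(v|v')$ for the matrix with columns $v,v'$.

\smallskip
\noindent\emph{Step 1. Most pairs can be reduced to size $\sqrt H$.}
Fix a small $\eps>0$. Let $\mathcal C$ be the compact set of real $2\times2$ matrices with determinant in $[\eps,1]$ and entries in $[-1/\eps,1/\eps]$. We claim that all but $O(\eps XH/L^4)$ of the pairs in $S^+$ satisfy
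\begin{equation}\label{good}
H^{-1/2}(v|v')\in SL_2(\Z)\,\mathcal C .
\end{equation}
By Lemma \ref{count} we may assume that $h=\det(v,v')\ge\eps H$. Note that $n\ne n'$, since $h<N$. The lattice generated by the rows $(m,m')$ and $(n,n')$ has determinant $h$, and it has a positively oriented basis $r_1,r_2$ with $|r_1|\le|r_2|$ and $|r_1||r_2|\le2h$. If \eqref{good} fails, then $|r_2|>\sqrt H/\eps$, so $r_1=(i,i')$ has length less than $2\eps\sqrt H<h$. The determinant of $r_1$ and $(n,n')$ is a multiple of $h$. Therefore the unit $t\equiv n'/n\pmod h$ satisfies $it\equiv i'\pmod h$, and $i,i'$ are both non-zero. This congruence requires $g=\gcd(i,h)$ to divide $i'$, and then has at most $g$ solutions. So the number of possible $t$ is at most
$$\sum_{g\mid h}g\,\big(4\eps\sqrt H/g\big)^2\ll\eps h\,\fs(h).$$
By the Brun--Titchmarsh inequality there are $O(\eps\,\fs(h)^2N^2/L^2)$ possible $(n,n')$. Lemma \ref{count} and summation over $h$ prove the claim.

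\smallskip
\noindent\emph{Step 2. Clusters.}
Choose a continuous function $\rho_0\ge0$, compactly supported in the matrices of positive determinant and equal to $1$ on $\mathcal C$. Put
$$\rho(A)=\frac{\rho_0(A)}{\max\big(1,\sum_{\gamma\in SL_2(\Z)}\rho_0(\gamma A)\big)},\qquad \rho_1(A)=\rho(A)\psi(\det A).$$
These functions are continuous, and $\sum_\gamma\rho(\gamma A)$ lies in $[0,1]$ and equals $1$ on $SL_2(\Z)\mathcal C$. By Step 1,
\begin{equation}\label{unfold}
S^+=\sum_{\gamma\in SL_2(\Z)}\sum_{\ba,\bb\in\Z^2}u(\gamma\ba)\overline{u(\gamma\bb)}\,\cK(\gamma\ba,\gamma\bb)\,\rho_1\Big(\frac{(\ba|\bb)}{\sqrt H}\Big)+O\Big(\frac{\eps XH}{L^4}\Big).
\end{equation}
We shall show that the sum here is $o(XH/L^4)$, which proves the theorem. From now on constants may depend on $\eps$.

In a non-zero term, $(\ba|\bb)$ has entries $O(\sqrt H)$ and its inverse has entries $O(1/\sqrt H)$. So for some constant $C$ the vectors $\ba,\bb$ lie in $\mathcal B=\Z^2\cap[-C\sqrt H,C\sqrt H]^2$, and the bottom row $(c,d)$ of $\gamma$ lies in $\mathcal D=\Z^2\cap[-CN/\sqrt H,CN/\sqrt H]^2$. For each coprime pair $(c,d)$ choose one top row $(c_0,d_0)$ with $|c_0|,|d_0|\le\max(|c|,|d|)$. The others are $(c_0,d_0)+k(c,d)$ with $k\in\Z$. For $\ba\in\mathcal B$ we then have $\gamma\ba=(m(\ba),n(\ba))$, where
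\begin{equation}\label{mn}
n(\ba)=(c,d)\cdot\ba,\qquad m(\ba)=k\,n(\ba)+(c_0,d_0)\cdot\ba=k\,n(\ba)+O(N).
\end{equation}
If $\gamma\ba\in\cS$, then $Y/5\le k\le4Y$. We may therefore restrict $\gamma$ to the set $\Gamma$ given by coprime $(c,d)\in\mathcal D$ and $k$ in this range. We have $|\Gamma|\ll X/H$.

Let $z=X^\eta$ with $\eta\le\delta/40$, and define the cluster
$$\mathcal A_\gamma=\{\ba\in\mathcal B:\ N\le n(\ba)<2N,\ \ m(\ba)\text{ and }n(\ba)\text{ are }z\text{-rough}\}.$$
It contains every $\ba\in\mathcal B$ with $\gamma\ba\in\cS$. Let $Z_\gamma=|\mathcal A_\gamma|$, and let $T_\gamma\ge0$ be the trace of the fourth power of the Hermitian matrix $(\cK(\gamma\ba,\gamma\bb))_{\ba,\bb\in\mathcal A_\gamma}$. Put $Z=HV(z)^2\asymp\eta^{-2}H/L^2$, so that $Z\to\infty$. We shall prove that
\begin{equation}\label{moments}
\sum_{\gamma\in\Gamma}Z_\gamma^j\ll\frac XHZ^j\quad(j\le4),\qquad\qquad \sum_{\gamma\in\Gamma}T_\gamma\ll\cE^\kappa\frac XHZ^4 .
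\end{equation}
This is enough. Indeed, approximate $\rho_1$ on $[-C,C]^4$ within $\eps'$ by a polynomial. By the first bound, with $j=2$ and $\eta=\delta/40$, this changes \eqref{unfold} by $O(\eps'XH/L^4)$. Each monomial is a bounded function of $\ba$ times a bounded function of $\bb$. The norm of the matrix is at most $T_\gamma^{1/4}$, so the monomial contributes
$$\ll\sum_\gamma Z_\gamma T_\gamma^{1/4}\le|\Gamma|^{1/4}\Big(\sum_\gamma Z_\gamma^2\Big)^{1/2}\Big(\sum_\gamma T_\gamma\Big)^{1/4}\ll\eta^{-4}\cE^\kappa\frac{XH}{L^4}.$$
This contribution does not depend on $\eta$ or $w$, so it is $o(XH/L^4)$ by \eqref{limits}. Finally let $\eps'\to0$.

\smallskip
\noindent\emph{Step 3. Cycles of length four.}
An element of $\mathcal A_\gamma$ is primitive, because $n(\ba)$ is $z$-rough and $C\sqrt H<z$. Distinct elements are not proportional, because $n(\ba)>0$. Call $(\ba_1,\dots,\ba_j)\in\mathcal B^j$ \emph{admissible} if all $\ba_i$ are primitive and
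$$\Delta=\prod_{i<i'}\det(\ba_i,\ba_{i'})\ne0 .$$
For primitive $\ba\in\mathcal B$, the equation $\det(\ba,\bb)=h$ has $O(\sqrt H/|\ba|)$ solutions $\bb\in\mathcal B$. Summing over $\ba$ gives $O(H)$ pairs. So \eqref{avgeq} applies to a uniformly random tuple, on the event that it is admissible.

For an admissible tuple write $m_i=m(\ba_i)$ and $n_i=n(\ba_i)$. The $n_i$ are $\Delta$-independent forms in $(c,d)$. If $(c,d)$ is fixed and all $n_i$ are $z$-rough, the $m_i$ are $\Delta$-independent forms in $k$, since $m_in_{i'}-m_{i'}n_i=\det(\ba_i,\ba_{i'})$. Apply \eqref{upper} in $k$, then in $(c,d)$, and then apply \eqref{avgeq}. The number of $j$-tuples of distinct elements of $\mathcal A_\gamma$, summed over $\gamma\in\Gamma$, is found to be $\ll H^j\,Y(N^2/H)\,V(z)^{2j}=(X/H)Z^j$. Since $Z\to\infty$, this gives the first bound in \eqref{moments}.

Reading indices modulo $4$, we have $T_\gamma=\sum e(\Phi)$, where the sum is over $\ba_1,\dots,\ba_4\in\mathcal A_\gamma$ and
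$$\Phi=\Phi(k)=\sum_{i=1}^4\big(f(m_in_{i+1})-f(m_{i+1}n_i)\big).$$
Tuples with a repetition contribute $O((X/H)Z^3)$ to $\sum_\gamma T_\gamma$, which is negligible. For the others, fix $\ba_1,\dots,\ba_4$ and $(c,d)$, and sum over $k$. In cases (a) and (b) we have $\Phi^{(j)}(k)\ll_jX^{O(1)}Y^{-j}$, with the exponent of $X$ independent of $j$. In case (c), $\Phi$ is constant. So $\Phi$ is within $o(1)$ of a polynomial of bounded degree on intervals of length $\asymp\sqrt Y$. By Proposition \ref{model} and Remark \ref{avg}(i), we may replace $\nu_z(m_i)$ by $\nu_w(m_i)$. We sum the error over $(c,d)$ by \eqref{upper} and over the tuple by \eqref{avgeq}. The second bound in \eqref{moments} is thereby reduced to
\begin{equation}\label{Sigma}
\Sigma:=\E_{\ba_1,\dots,\ba_4\in\mathcal B}\,\E_{(c,d)\in\mathcal D}\ 1_{\mathcal G}\,U\prod_{i=1}^4\nu_z(n_i)\ll\cE^\kappa .
\end{equation}
Here $\mathcal G$ is the event that the tuple is admissible, $\gcd(c,d)=1$ and $N\le n_i<2N$ for all $i$, and
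$$U=\E_{Y/5\le k\le4Y}\ e(\Phi(k))\prod_{i=1}^4\nu_w(m_i).$$
In every term that occurs, $U\ll\fs(\Delta)^4$. The weight in $U$ has period $W$ in $k$.

\smallskip
\noindent\emph{Step 4. Cancellation around a cycle.}
Put $h_i=\det(\ba_i,\ba_{i+1})=m_in_{i+1}-m_{i+1}n_i$. For $r>0$ consider the function of ten real variables
$$Q_r(\ba_1,\dots,\ba_4,c,d)=\sum_{i=1}^4h_i\,(n_in_{i+1})^{r-1},$$
defined where all $n_i>0$. Replacing $\ba_1$ by $\ba_1+t(-d,c)$ leaves every $n_i$ unchanged, and adds $t\,n_1^{r-1}(n_4^r-n_2^r)$ to $Q_r$. By Fubini's theorem the zero set of $Q_r$ has measure zero.

\smallskip
\emph{Case (a).} Let $\mathbf y=(\ba_1/\sqrt H,\dots,\ba_4/\sqrt H,\,c\sqrt H/N,\,d\sqrt H/N)$. On $\mathcal G$ this point lies in a fixed compact subset of the domain of $Q_b$. Fix $j>\deg P$ with $2\delta j>b$. By \eqref{mn} and the mean value theorem,
$$\Phi^{(j)}(k)=\sum_i(n_in_{i+1})^jh_i\,f_1^{(j+1)}(x_i),\qquad x_i=kn_in_{i+1}+O(N^2).$$
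So Proposition \ref{hardy} gives
$$\Phi^{(j)}(tY)=\lambda\big(t^{b-j-1}Q_b(\mathbf y)+o(1)\big),\qquad\lambda=HN^{2j}f_1^{(j+1)}(X).$$
Here $|\lambda|Y^j\to\infty$ by \eqref{curv}, and $|\lambda|=X^{b-1+o(1)}Y^{-j}\to0$. Cover a neighbourhood of the zeros of $Q_b$ in the compact set by finitely many grid cubes of total volume at most $\eps'$. If $\mathbf y$ lies outside them, then $U=o(1)$ uniformly, by Lemma \ref{deriv}. The cubes contribute $O(\sqrt{\eps'})$ to $\Sigma$, by \eqref{upper} in $(c,d)$, the Cauchy--Schwarz inequality and \eqref{avgeq}. Hence $\Sigma=o(1)$.

\smallskip
\emph{Case (b).} Now $Q=Q_D$ is a fixed non-zero form with integer coefficients. The part of $\Phi$ that comes from $P$ is a polynomial in $k$ of degree at most $D-1$, in which $k^{D-1}$ has coefficient $D\vartheta Q$. The part that comes from $f_1$ has derivative $O(N^2H/X)=o(1)$. Apply Lemma \ref{weyl}(i) in classes modulo $W$, on blocks of arbitrarily large fixed length. For each $\eps'>0$ we obtain $q_0=q_0(\eps',w)\in\N$ such that $|U|\ge\eps'$ implies $\|q_0\vartheta Q\|=o(1)$. So for every fixed $J$,
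$$U\ll\eps'+\fs(\Delta)^4\,\Psi(\vartheta Q),\qquad\Psi(x)=\big|\E_{1\le j\le J}\,e(jq_0x)\big|^2.$$
Insert this in $\Sigma$, and by positivity drop all conditions in $\mathcal G$ except admissibility. The Fourier coefficients of $\Psi$ are non-negative and have sum $1$, and $Q$ has degree $2D-2$ in $(c,d)$. Applying \eqref{replace} in $(c,d)$ to each frequency, and then \eqref{avgeq} and the Cauchy--Schwarz inequality, we get
$$\Sigma\ll\eps'+\cE^\kappa+O_w\Big(\big(\E_{\mathcal B^4\times\mathcal D}\Psi(\vartheta Q)\big)^{1/2}\Big).$$
The last average tends to $1/J$ by Lemma \ref{weyl}(ii). Letting $J\to\infty$ and $\eps'\to0$ gives \eqref{Sigma}.

\smallskip
\emph{Case (c).} Here $\Phi=\xi\sum_ih_i=\xi\det(\ba_1-\ba_3,\ba_2-\ba_4)$. If the $n_i$ are $z$-rough and $\ell<w$, each $m_i$ has one root $k$ modulo $\ell$, and the roots of $m_i$ and $m_{i'}$ agree exactly when $\ell\mid\det(\ba_i,\ba_{i'})$. Hence $U=e(\Phi)(\Pi+o(1))$, where $\Pi\ll\fs(\Delta)^4$ depends only on $\ba_1,\dots,\ba_4$ modulo $W$.

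We may drop the condition $\gcd(c,d)=1$, since a common prime factor would be at least $z$, and such pairs have proportion $O(1/z)$. For a given tuple, the remaining conditions on $(c,d)$ define a convex polygon. Tile it with squares of side $\lceil X^{\delta/2}\rceil$; the boundary squares make up a proportion $O(X^{-\delta/3})$ of $\mathcal D$. By \eqref{replace} and \eqref{avgeq} we may replace $\nu_z(n_i)$ by $\nu_w(n_i)$, at a cost $O(\cE^\kappa)$. All weights are now $O_w(1)$, so the condition $\Delta\ne0$ may be dropped too. Thus
$$\Sigma=\E_{(c,d)}\,\E_{\ba_1,\dots,\ba_4}\ \Pi\,e\big(\xi\det(\ba_1-\ba_3,\ba_2-\ba_4)\big)\prod_iy_{c,d}(\ba_i)+O(\cE^\kappa),$$
where $y_{c,d}(\ba)=\nu_w(n(\ba))$ if $\ba$ is primitive and $N\le n(\ba)<2N$, and $y_{c,d}(\ba)=0$ otherwise. Fix all variables except the first coordinate $x$ of $\ba_1$ and the second coordinate $x'$ of $\ba_2$, and split these two into classes modulo $W$. What remains is a bilinear form with kernel $e(\xi xx')$ and coefficients $O_w(1)$. Its mean is $o(1)$ by Lemma \ref{vin} with $T=C\sqrt H$. This proves \eqref{Sigma} and the theorem.
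\end{proof}

\begin{Theorem}\label{primes}
In each of the cases (a)--(d), $\|1_\cP\,\chi e(f)\|_H=o(1/L)$.
\end{Theorem}

\begin{proof}
Fix a small $\delta$, and let $N$ run over the $O(L)$ numbers $2^jX^\delta\le X^{1/2-\delta}$, $j\ge0$. Let $F_N$ be the function $F$ with $\alpha_m=\beta_n=1$. On $(X,3X]$ it is the indicator of the integers that have exactly one prime factor below $2N$, counted with multiplicity, this factor being at least $N$. Hence on $(X,3X]$
$$1_\cP=1_{X^\delta\text{-rough}}-\sum_NF_N-1_{\mathcal X},$$
where each element of $\mathcal X$ is an $X^\delta$-rough composite number which either has least prime factor above $X^{1/2-\delta}$, or has two prime factors in one of the intervals $[N,2N)$. Numbers of the first kind are products of two primes. There are
$$\ll\sum_{X^{1/2-\delta}<p\le\sqrt{3X}}\frac X{pL}\ll\frac{\delta X}L$$
of them, with an absolute implied constant. By \eqref{upper} there are $O_\delta(X/L^3)$ numbers of the second kind for each $N$. So $|1_{\mathcal X}|_1\ll\delta/L$.

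After splitting $m$ into residue classes, $\chi(mn)$ can be absorbed into $\alpha_m\beta_n$. Theorems \ref{slow} and \ref{fast} therefore give $\sum_N\|F_N\chi e(f)\|_H=o(1/L)$. Now apply Theorem \ref{rough} and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (3). It is unchanged when $f$ and $H$ are replaced by $qf$ and $\lambda H$, so for (1) and (2) it suffices to show that $\|e(f)\|_H=o(1)$ and $\|1_\cP e(f)\|_H=o(1/L)$. Up to an additive constant, write $f=R+P+f_1$. Here $R\in\Q[x]$, $P(0)=0$, all non-zero coefficients of the polynomial $P$ are irrational, and $f_1$ has type $x^{l+}$ or tends to $0$. Take $\chi=e(R)$, and put
\begin{equation}\label{H0}
H_0=\min(L\sqrt H,L^3),\qquad\text{so that}\quad H_0=o(H),\quad H_0/L^2\to\infty.
\end{equation}
By \eqref{mono}, \eqref{integers} and Theorem \ref{primes}, we are done if $P+f_1$ falls under one of (a)--(d), with length either $H$ or at most $H_0$.

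If $f_1$ has type $x^{l+}$ with $l\ge1$, then (a) holds with length $H_0$, by Proposition \ref{hardy}. Otherwise $f_1'\to0$. If $\deg P\ge2$, then (b) holds with length $H_0$. We are left with $P=\vartheta x$, where $\vartheta$ is irrational or zero.

Case I. Either $\vartheta$ is irrational or $|f_1'(X)|\gg L^{-2}$. Then $\xi=\vartheta+f_1'(X)$ satisfies $\|q\xi\|\gg_qL^{-2}$ for every $q\in\N$. If $X|f_1''(X)|\gg L^{-2}$, then (a) holds with length $H_0$. If not, then $L^2Xf_1''(X)\to0$, and we can choose $H_1\le H_0$ with $H_1/L^2\to\infty$ and $H_1Xf_1''(X)\to0$. On each interval of length $H_1$ in $(X,3X]$, the function $\vartheta x+f_1(x)-\xi x$ is constant up to $o(1)$. So we may apply (c) with length $H_1$.

Case II. $\vartheta=0$ and $L^2f_1'(X)\to0$. By (3), $H|f_1'(X)|\to\infty$, so $f_1$ has type $x^{0+}$. If its exponent is positive, then (d) holds. If its exponent is $0$, then $|f_1'(X)|=X^{-1+o(1)}$ and $H=X^{1-o(1)}$. In that event $e(f_1)$ is constant up to $o(1)$ on intervals of length $X^{4/5}$. The prime number theorem for a fixed progression holds in all such intervals (see \cite{HI}). So the sum over primes reduces to sums over integers, which are $O(1/|f_1'(X)|)=o(H)$ by the Kusmin--Landau bound.

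Conversely, suppose that $H|f'(X)-P'(X)|\le C$ along a sequence of $X$, for some $P\in\Q[x]$ and $C\ge1$. Since $H\to\infty$, the eventually monotone function $|f'-P'|$ decreases to $0$, so it is at most $C/H$ on $[X,\infty)$. Choose $q\in\N$ with $qP\in\Z[x]$, and put $\lambda=1/(10qC)$. For $x\ge X$, the values $e(qf(n))$ with $x<n\le x+\lambda H$ lie in an arc which is one tenth of the circle. Any sum of them has modulus at least half the number of its terms. The mean number of terms is $\gg H$ for integers and $\gg H/L$ for primes, so (1) and (2) both fail.
\end{proof}

\section{Applications}

\subsection{Blocks of consecutive primes}\mbox{}

In this subsection and the next, $N\to\infty$, and $K=K(N)\le N$ is an integer with $K/\log N\to\infty$.

\begin{Theorem}\label{blocks}
Let $f\in\mathbf U$ be subpolynomial and satisfy \eqref{star}. Then
\begin{equation}\label{blockeq}
\E_{n\le N}\big|\E_{1\le j\le K}\,e(f(p_{n+j}))\big|\to0 .
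\end{equation}
For all but $o(N)$ integers $n\le N$, the points $f(p_{n+1}),\dots,f(p_{n+K})$ have discrepancy $o(1)$ modulo $1$.
\end{Theorem}

\begin{proof}
Let $X=p_N\sim N\log N$, and choose $H\le L^3$ with $H/L^2\to\infty$ and $H=o(KL)$. Apply Theorem \ref{main} on dyadic ranges, and average over the translates of a grid of spacing $H$. We obtain consecutive intervals $I$ of length $H$, covering $[1,3X]$, such that
$$\sum_I\Big|\sum_{p\in I}e(f(p))\Big|=o(N).$$
By \eqref{upper} and \eqref{avgeq}, $\sum_I|I\cap\cP|^2\ll XH/L^2=o(KN)$. A block $\{p_{n+1},\dots,p_{n+K}\}$ is a union of sets $I\cap\cP$, together with parts of the sets containing its first and last elements. Each non-empty set $I\cap\cP$ lies in at most $K$ blocks. Hence
$$\sum_{n\le N}\Big|\sum_{j=1}^Ke(f(p_{n+j}))\Big|\le K\sum_I\Big|\sum_{p\in I}e(f(p))\Big|+2\sum_I|I\cap\cP|^2=o(KN).$$
This is \eqref{blockeq}. It holds equally for $qf$, $q\in\N$, and the second assertion follows from the Erd\H{o}s--Tur\'an inequality.
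\end{proof}

It follows that uniform distribution along primes survives any sufficiently slow perturbation, however irregular.

\begin{Corollary}
Let $f$ be as in Theorem \ref{blocks}, and let $(y_n)$ be any real sequence with $y_{n+1}-y_n=o(1/\log n)$. Then $(f(p_n)+y_n)_{n\in\N}$ is u.d.\ $\bmod\,1$.
\end{Corollary}

\begin{proof}
Let $K/\log N$ tend to infinity so slowly that $y_{n+j}-y_n=o(1)$ for $n\ge\sqrt N$ and $j\le K$. Apply \eqref{blockeq} to $qf$, and use Weyl's criterion.
\end{proof}

\subsection{Ergodic averages and recurrence along short blocks}\mbox{}

Let $\xi_1,\dots,\xi_k$ lie in one Hardy field. Assume that each of their non-trivial real linear combinations has type $x^{l+}$ for some $l\ge1$; such a combination satisfies \eqref{star}. Put $\mathbf d_n=([\xi_1(p_n)],\dots,[\xi_k(p_n)])$. For these functions, the next theorem localizes the mean ergodic theorem of \cite[Section 4.2]{BKS}.

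\begin{Theorem}\label{ergodic}
Let $(U^{\mathbf d})_{\mathbf d\in\Z^k}$ be a unitary representation of $\Z^k$ on a Hilbert space $\mathcal H$. Let $g\in\mathcal H$, and let $g^*$ be its projection onto the invariant vectors. Then
$$\E_{n\le N}\big\|\E_{1\le j\le K}\,U^{\mathbf d_{n+j}}g-g^*\big\|_{\mathcal H}^2\to0 .$$
\end{Theorem}

\begin{proof}
By the spectral theorem and dominated convergence, it suffices to show that $\E_n|\E_je(\gamma\cdot\mathbf d_{n+j})|\to0$ for each non-zero $\gamma\in[0,1)^k$. Write $\xi=(\xi_1,\dots,\xi_k)$. Then $e(\gamma\cdot\mathbf d_n)=e(\gamma\cdot\xi(p_n))G(\xi(p_n))$, where $G(y)=e(-\sum_i\gamma_i\{y_i\})$ is Riemann integrable on $\R^k/\Z^k$. Choose trigonometric polynomials $G_1,G_2$ with $|G-G_1|\le G_2$ and $\int G_2\le\eps$. Apply \eqref{blockeq} to the functions $(\gamma+\mathbf m)\cdot\xi$ for $\mathbf m\in\Z^k$, and to $\mathbf m\cdot\xi$ for $\mathbf m\neq0$. The upper limit in question is then at most $\eps$.
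\end{proof}

\begin{Corollary}\label{rec}
Let $\eps>0$. Each of the following holds for all but $o(N)$ integers $n\le N$.
\begin{enumerate}[(i)]
\item For a given measure preserving $\Z^k$-action $T$ on a probability space with measure $\mu$, and a given measurable set $A$,
$$\E_{1\le j\le K}\,\mu(A\cap T^{-\mathbf d_{n+j}}A)\ge\mu(A)^2-\eps.$$
\item For a given $E\subset\Z^k$, we have $\mathbf d_{n+j}\in E-E$ for at least $(d^*(E)-\eps)K$ values of $j\le K$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (i) take $g=1_A$ and use $\langle g^*,g\rangle\ge\mu(A)^2$. For (ii), Furstenberg's correspondence principle \cite[Proposition 1.1]{BKS} provides a set $A$ with $\mu(A)=d^*(E)$ such that $\mu(A\cap T^{-\mathbf d}A)>0$ implies $\mathbf d\in E-E$. Apply (i) with a smaller $\eps$, noting that each term is at most $\mu(A)$.
\end{proof}

\subsection{Uniform distribution along prime tuples}\mbox{}

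\begin{Theorem}\label{tuples}
Let $k\ge1$, let $f$ and $H\le\sqrt X$ be as in Theorem \ref{main}, and assume (3). Then
$$\E_{1\le h_1,\dots,h_k\le H}\ \Big|\sum_{\substack{X<p\le2X\\ p+h_1,\dots,p+h_k\in\cP}}e(f(p))\Big|=o\Big(\frac X{\log^{k+1}X}\Big).$$
\end{Theorem}

In the preparations below, $H\ll\sqrt X$ is an integer with $H/L^2\to\infty$. Put $\theta=L\cdot1_{\cP\cap(X,2X]}$, and write $\E_n$ for $X^{-1}\sum_{n\in\Z}$. Let $h_0,\dots,h_j$ be independent, each uniform on a set of $\gg H$ integers of size $O(H)$. Then
\begin{equation}\label{mom}
\E_{h_0,\dots,h_j}\Big(\E_n\prod_i\theta(n+h_i)\Big)^2\ll1 .
\end{equation}
For distinct $h_i$ this follows from \eqref{upper} and \eqref{avgeq}. Each repetition costs a factor $L^2$ and has probability $O(1/H)$, so the tuples with a repetition contribute $o(1)$. The same holds with $\nu_z1_{(X/3,4X]}$ in place of $\theta$. Define
$$\cN(a_0,\dots,a_j)=\Big(\E_{1\le h_0,\dots,h_j\le H}\Big|\E_n\prod_ia_i(n+h_i)\Big|^2\Big)^{1/2}.$$
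This is a seminorm in each argument. Suppose that $|a_i|\le\theta*\mu_i$ for positive measures $\mu_i$ on $\Z\cap[-2H,2H]$ of mass $|\mu_i|\ll1$. Then, for each $r$,
\begin{equation}\label{Nbounds}
\cN(a_0,\dots,a_j)\ll\prod_i|\mu_i|,\qquad \cN(a_0,\dots,a_j)^2\ll\cN(a_r,\overline{a_r}).
\end{equation}
The first bound follows from \eqref{mom} and Minkowski's inequality. For the second, write $\cN^2=\E_{n,n'}\prod_i\E_ha_i(n+h)\overline{a_i(n'+h)}$. Separate the $r$-th factor by the Cauchy--Schwarz inequality, and apply the first bound to the other functions and their conjugates.

The next proposition says that, in correlations at scale $H$, the primes may be replaced by their averages along short progressions of bounded difference.

\begin{Proposition}\label{almostper}
For every $\eps>0$ there are $Q\in\N$ and $0<\lambda<1$ with the following property. If $\mu$ is the uniform probability measure on the multiples of $Q$ in $[1,\lambda H]$ and $u=\theta-\theta*\mu$, then $\cN(u,u)\le\eps$ for large $X$.
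\end{Proposition}

\begin{proof}
Write $e_\xi(n)=e(\xi n)$ and $C_a(h)=\E_na(n)a(n+h)$. We have $C_\theta(0)\ll L$, and $C_\theta(h)\ll\fs(h)^2$ for $h\neq0$. We first show that, given $\eps_1>0$, one can choose $Q$ and $\lambda$ so that
\begin{equation}\label{flat}
\sup_\xi\cV_H(ue_\xi)\ll\eps_1 .
\end{equation}
Consider a sequence of $X$ and $\xi$ with $H\|q\xi\|\to\infty$ for all $q\in\N$. If $\|q\xi\|\gg_qL^{-2}$ for all $q$, then case (c) holds with the length \eqref{H0}. Otherwise, along a subsequence, $\xi\equiv a/q+\tau\pmod1$ with $a/q$ fixed and $\tau$ as in case (d). Theorem \ref{primes} therefore gives $\E_n|\E_{h\le H}\theta(n+h)e(\xi h)|\to0$. The fourth moment is bounded by \eqref{mom}, so $\cV_H(\theta e_\xi)\to0$. Consequently there is an integer $C$ such that, for large $X$, every $\xi$ satisfies either $\cV_H(\theta e_\xi)\le\eps_1$, or $\|q\xi\|\le C/H$ for some $q\le C$.

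In the first case $\cV_H(ue_\xi)\le4\eps_1$, whatever $\mu$ is. For the second case take $Q=C!$, so that $\|t\xi\|\le C\lambda$ on the support of $\mu$. Put $y=1_{[1,H]}e_\xi$ and $y'(h)=y(h)-\sum_t\mu(t)y(h+t)$. Then $\sum_hu(n+h)y(h)=\sum_h\theta(n+h)y'(h)$, and so
$$\cV_H(ue_\xi)\le\frac1{H^2}\sum_{|h|\le2H}C_\theta(h)\sum_h|y'(h)|^2\ll\lambda+C^2\lambda^2.$$
This proves \eqref{flat} for small $\lambda$.

Now $C_u=C_\theta*\varrho$, where $\varrho=(\delta_0-\mu)*(\delta_0-\check\mu)$, $\delta_0$ is the unit mass at $0$, and $\check\mu(t)=\mu(-t)$. The function $\varrho$ is even, $\sum|\varrho|\le4$, and $\varrho(h)\ll Q/(\lambda H)$ for $h\ne0$. Put $G_0(h)=\psi(h/H)C_u(h)1_{h\ne0}$ and $G=G_0*\varrho$. Since $C_u(0)^2/H=o(1)$,
\begin{equation}\label{dual}
\cN(u,u)^2=\frac1H\sum_h\psi(h/H)C_u(h)^2=\frac1H\sum_hC_\theta(h)G(h)+o(1).
\end{equation}
The function $G$ is real, even and supported in $[-2H,2H]$. The bounds for $C_\theta$ and $\varrho$, together with \eqref{var} and \eqref{flat}, give
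\begin{equation}\label{G}
\sum_h|G(h)|^8\ll H,\qquad\sup_\xi\Big|\sum_hG(h)e(\xi h)\Big|\ll\eps_1H,
\end{equation}
with constants independent of $Q$ and $\lambda$.

Let $J=\Z\cap[-2H,3H]$. The main term on the right of \eqref{dual} equals
$$H^{-2}\,\E_n\sum_{1\le i\le H}\sum_{j\in J}\theta(n+i)\theta(n+j)G(j-i).$$
Let $z=X^\eta$ with $\eta\le1/40$, so that $\theta\ll\eta^{-1}\nu_z$. For each $n$, bound the norm of the matrix $\big(\sqrt{\nu_z(n+i)\nu_z(n+j)}\,G(j-i)\big)_{i,j\in J}$ by $T_n^{1/4}$, where
$$T_n=\sum_{j_1,\dots,j_4\in J}\ \prod_{r\in\Z/4\Z}\nu_z(n+j_r)\,G(j_{r+1}-j_r).$$
The sum over $i,j$ is then $\ll\eta^{-1}T_n^{1/4}\sum_{j\in J}\theta(n+j)$. By H\"older's inequality and \eqref{mom},
$$\cN(u,u)^2\ll\eta^{-1}\Big(\frac1{XH^4}\sum_{X/2<n\le3X}T_n\Big)^{1/4}+o(1).$$
Inside the bracket, the tuples with a repeated $j_r$ contribute $o(1)$, by the Cauchy--Schwarz inequality, \eqref{G} and the remark following \eqref{mom}. In the other tuples we may replace $\nu_z$ by $\nu_w$ at a cost $O(\cE^\kappa)$, by \eqref{replace}, \eqref{avgeq} and \eqref{G}. We then restore the repetitions, at a cost $o(1)$. For fixed $n,j_3,j_4$, the sum over $j_1,j_2$ is now a bilinear form with kernel $G(j_2-j_1)$, in vectors of norm $O_w(\sqrt H)$. By \eqref{G} it is $O_w(\eps_1H^2)$. Since $\sum_{j_3,j_4}|G(j_4-j_3)|\ll H^2$, we obtain
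$$\cN(u,u)^2\ll\eta^{-1}\big(\cE^\kappa+O_w(\eps_1)\big)^{1/4}+o(1).$$
Choose $\eta$ and $w$ by \eqref{limits}, and then choose $\eps_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tuples}]
Write $p=n+h_0$ and average over $1\le h_0\le H$. After replacing $H$ by $[2H]$ and discarding $O(H)$ terms near $2X$, it suffices to show that
$$\cN(\theta e(f),\theta,\dots,\theta)\to0,$$
with $k$ copies of $\theta$. Fix $\eps>0$, take $Q,\lambda,\mu$ from Proposition \ref{almostper}, and put $\theta^\sharp=\theta*\mu$. By \eqref{Nbounds}, replacing the $k$ copies of $\theta$ by $\theta^\sharp$ costs $O(\sqrt\eps)$.

Let $\mu'$ be the uniform probability measure on the multiples of $Q$ in $[1,\eps\lambda H]$. The correlations in $\cN$ do not change when all $k+1$ functions are translated by the same $t$. For $t$ in the support of $\mu'$, the translate of $\mu$ differs from $\mu$ by a measure of total variation $O(\eps)$. Averaging over $t$ and using \eqref{Nbounds}, we get
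$$\cN(\theta e(f),\theta^\sharp,\dots,\theta^\sharp)\le\cN(a,\theta^\sharp,\dots,\theta^\sharp)+O(\eps),\qquad a=(\theta e(f))*\mu'.$$
The value $a(n)$ is a normalized sum of $e(f(p))$ over the primes $p\equiv n\pmod Q$ in an interval of length $\eps\lambda H$. Theorem \ref{main}, applied to the functions $f(x)+jx/Q$, gives $\E_n|a(n)|\to0$. By \eqref{mom}, $\E_n|a(n)|^4$ is bounded in terms of $\eps$. Hence $\cN(a,\overline a)\le\E_n|a(n)|^2\to0$, and \eqref{Nbounds} gives $\cN(a,\theta^\sharp,\dots,\theta^\sharp)\to0$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
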